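\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\n}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\ext}[1]{\|#1\|}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}

\title{The Consistency of OWL Full: A Paradox and a Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In OWL Full, classes and properties are elements of the domain, and the
built-in vocabulary can be applied to itself. It is therefore not obvious that
the W3C semantics admits any interpretation at all, and if it admits none then
every entailment holds. In this paper we settle the question for both versions
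of the standard. We show that OWL~1 Full is inconsistent even after the known
error in its treatment of lists has been repaired: its comprehension
principles yield Russell's class, without using cyclic descriptions or self
restrictions. We then show that OWL~2 Full, which omits these principles, is
consistent. In fact, every infinite model of a $\mathcal{SROIQ}$ ontology is
elementarily equivalent to one that extends to an OWL~2 Full interpretation.
It follows that, for such ontologies, satisfiability in OWL~2 Full coincides
with the existence of an infinite Description Logic model, and is decidable.
\end{abstract}

\section{MOTIVATION}

The Web Ontology Language OWL has two semantics. The \emph{Direct Semantics}
\cite{MPC12} is that of a Description Logic (DL), and applies to a
syntactically restricted language. The \emph{RDF-based} semantics
\cite{PHH04,Sch12} applies to arbitrary RDF graphs, and the resulting language
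is called OWL Full. It treats instantiation, subsumption, and even the links
that make up a class description, as ordinary properties.

Such self-reference is dangerous. Patel-Schneider and Fensel \cite{PF02} showed
that a paradox arises if cyclic class descriptions are required to exist.
OWL~1 was designed to avoid this: its \emph{comprehension principles} only
build new classes from existing ones \cite{HPH03}. Carroll and Turner
\cite{CT08} later constructed a model of OWL~1 Full, but only with these
principles removed.

Two further problems came to light during the design of OWL~2 \cite{WG}.
Firstly, a quantifier was misplaced in the OWL~1 conditions for constructs that
take lists, making the literal text inconsistent; this error was repaired.
Secondly, comprehension for the new \emph{self restrictions} would produce
Russell's class at once, and so the comprehension principles were dropped from
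the normative semantics.

These developments left two questions. Is OWL~1 Full consistent as it was
intended, with the list conditions repaired? And is OWL~2 Full, the current
standard, consistent? The second question is also a practical one. Schneider
and Sutcliffe \cite{SS11} used first-order theorem provers to reason in OWL~2
Full, but none of their model finders could confirm that their axiomatisation
was consistent, and they had to consider whether their positive results were
due to an inconsistency. As far as we know, neither question has been answered.

In this paper we answer both. The first answer is negative
(Theorem~\ref{thm:paradox}): restrictions on the built-in vocabulary can
inspect class descriptions, and this is enough to recover the diagonal that the
language was meant to lack. The second answer is positive
(Theorem~\ref{thm:model}). As in \cite{CT08}, we break cyclic dependencies by
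ordering the definitions and supplying some initial data. We must also deal
with the new conditions of OWL~2, such as those for negative assertions, and we
build the model on top of an arbitrary infinite model of a DL ontology. This
gives a converse, for satisfiability and for entailments between names, to the
correspondence between the two semantics proved in \cite[Section~7]{Sch12}.

\section{PRELIMINARIES}

We omit the prefixes of built-in names, and write a name for its denotation.

An interpretation has a domain $U$, with subsets $C$ of \emph{classes}, $P$ of
\emph{properties} and $V$ of \emph{data values}. Each $p\in P$ has an extension
$\ext p\subseteq U\times U$. We write $x\eps c$ for $(x,c)\in\ext{\n{type}}$;
this implies $c\in C$. The extension of a class $c$ is
$|c|=\{x\mid x\eps c\}$, and we put $L=|\n{List}|$. A triple $s\;p\;o$ is true
if $(s,o)\in\ext p$, with blank nodes read existentially.

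The element \n{nil} is a \emph{sequence} of no members. An element $l$ is a
sequence of $a_1,\dots,a_n$ if $(l,a_1)\in\ext{\n{first}}$ and
$(l,l')\in\ext{\n{rest}}$ for some sequence $l'$ of $a_2,\dots,a_n$.

The following definition groups the normative conditions of
\cite[Section~5]{Sch12} according to their logical form.

\begin{definition}[OWL 2 Full Interpretation]\label{def:owl2}
An \emph{OWL~2 Full interpretation} satisfies the following conditions.
\begin{itemize}
\item[(B)] The conditions for RDFS and datatypes \cite{Hay04}, and
Tables~5.1--5.3 of \cite{Sch12}. These say which built-in names denote classes,
datatypes and properties of each kind. They fix the extensions of \n{Thing},
\n{Nothing}, \n{Class}, \n{Property}, \n{Literal} and their synonyms, of the
datatypes, and of the top and bottom properties. They also impose inclusions,
such as $\ext{\n{onProperty}}\subseteq|\n{Restriction}|\times P$.

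\item[(D1)] \n{sameAs} is equality and \n{differentFrom} is inequality.

\item[(D2)] Seven classes contain exactly those properties that are,
respectively, functional, inverse functional, reflexive on $U$, irreflexive,
asymmetric, symmetric and transitive. We call these the \emph{characteristics}
of a property.

\item[(D3)] \n{subClassOf}, \n{equivalentClass}, \n{disjointWith} and
\n{complementOf} relate exactly those classes whose extensions are,
respectively, included, equal, disjoint and complementary.

\item[(D4)] Let $l$ be a sequence of $a_1,\dots,a_n$. Then $(c,l)$ is in
\n{intersectionOf} (\n{unionOf}, \n{disjointUnionOf}) iff $c$ and the $a_i$ are
classes and $|c|$ is the intersection (union, disjoint union) of the $|a_i|$.
It is in \n{oneOf} iff $c\in C$ and $|c|=\{a_1,\dots,a_n\}$. It is in
\n{hasKey} iff $c\in C$, the $a_i$ are properties, and no two distinct members
of $|c|$ share an $a_i$-value for every $i$.

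\item[(D5)] \n{subPropertyOf}, \n{equivalentProperty},
\n{propertyDisjointWith} and \n{inverseOf} relate exactly those properties
whose extensions are, respectively, included, equal, disjoint and inverse. A
pair $(p,c)\in P\times C$ is in \n{domain} (\n{range}) iff the first (second)
projection of $\ext p$ is contained in $|c|$. If $l$ is a sequence of
$a_1,\dots,a_n$, then $(p,l)$ is in \n{propertyChainAxiom} iff $p$ and the
$a_i$ are properties and $\ext{a_1}\circ\dots\circ\ext{a_n}\subseteq\ext p$.

\item[(I1)] If an element carries the links that describe a property
restriction, a datatype restriction or a datatype complement, then it has the
extension described.

\item[(I2)] An intersection or union of a non-empty sequence of datatypes is a
datatype, and so is an enumeration of a non-empty sequence of data values.

\item[(E1)] A sequence is the \n{members} value of some instance of
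\n{AllDifferent} iff its members are pairwise different; likewise for
\n{distinctMembers}. The corresponding conditions hold for
\n{AllDisjointClasses} and \n{AllDisjointProperties}.

\item[(E2)] Some element has \n{sourceIndividual} $a$, \n{assertionProperty}
$p$ and \n{targetIndividual} $b$ iff $p\in P$ and $(a,b)\notin\ext p$. The same
holds with \n{targetValue} in place of \n{targetIndividual}, with $p$ a data
property and $b\in V$.
\end{itemize}
\end{definition}

Throughout, we fix an OWL~2 datatype map. Thus $V$ contains the integers, and
datatypes and facets are not themselves data values.

\begin{definition}[Plain Ontology]
An OWL~2 DL ontology $\cO$ is \emph{plain} if it has no data properties,
datatypes, keys, annotations, imports or version IRI, and uses no name for two
kinds of entity. We write $G(\cO)$ for its RDF graph \cite{PM12}.
\end{definition}

A plain ontology is a $\mathcal{SROIQ}$ knowledge base \cite{HKS06} together
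with declarations. Its \emph{DL models} are first-order structures, in which we
treat all individuals as constants. In $G(\cO)$, each class expression,
property expression and list cell is represented by a node. The \emph{reduct}
of an interpretation satisfying $G(\cO)$ is the structure with domain $U$ given
by the extensions and denotations of the names in $\cO$.

\section{COMPREHENSION}

We begin with OWL~1 Full. For $p\in P$, $v\in U$ and $X\subseteq U$, let
\[
\begin{array}{rcl}
p:v&=&\{x\mid (x,v)\in\ext p\},\\
\forall p.X&=&\{x\mid (x,y)\in\ext p\text{ implies }y\in X\},\\
\exists p.X&=&U\setminus\forall p.(U\setminus X).
\end{array}
\]
Only a small part of the semantics will be needed.

\begin{definition}[Comprehensive Interpretation]
An interpretation is \emph{comprehensive} if the following hold.
\begin{itemize}
\item[(H1)] \n{differentFrom} is inequality, \n{equivalentClass} relates
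exactly the classes with equal extensions, and $|\n{Thing}|=U$.
\item[(H2)] Let $(r,p)\in\ext{\n{onProperty}}$. If
$(r,v)\in\ext{\n{hasValue}}$, then $r\in C$ and $|r|=p:v$. If
$(r,c)\in\ext{\n{allValuesFrom}}$, then $r,c\in C$ and $|r|=\forall p.|c|$.
\item[(H3)] If $(c,a)\in\ext{\n{complementOf}}$, then $c\in C$ and
$|c|=U\setminus|a|$. If $(c,l)\in\ext{\n{unionOf}}$ and $l$ is a sequence of
classes $a,b$, then $c\in C$ and $|c|=|a|\cup|b|$.
\item[(H4)] For all $p\in P$, $v\in U$ and $c\in C$, there are elements $r$
with the links named in either case of (H2). For all $a,b\in C$, there are
elements $c$ and $l$ with the links named in either case of (H3).
\end{itemize}
\end{definition}

These conditions are taken from \cite[Section~5]{PHH04}, with (H4) being part
of the comprehension principles. In OWL Full every property is an object
property, so (H4) also covers built-in properties. The second half of (H3) is
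the repaired list condition. It only says that a graph describing $c$ as the
union of $a$ and $b$ entails that $c$ is this union.

Fix a comprehensive interpretation, and call a set \emph{named} if it is the
extension of a class. By (H2)--(H4), each set $p:v$ is named, and the named
sets are closed under Boolean operations, $\forall p$ and $\exists p$.

None of these operations compares an element with one of its own successors, so
we cannot write $x\eps x$ directly. Instead, we use the set
\[
S(x)=\{y\mid x\eps y\text{ or }x\neq y\}.
\]
It equals $U$ if $x\eps x$, and $U\setminus\{x\}$ otherwise. Our first step is
to reach $S(x)$ from $x$ along a single path. Let
\[
T=(\n{onProperty}:\n{type})\cup(\n{onProperty}:\n{differentFrom}).
\]

\begin{lemma}\label{lem:path}
$y\in S(x)$ iff there is an $r\in T$ with $x\eps r$ and
$(r,y)\in\ext{\n{hasValue}}$.
\end{lemma}

\begin{proof}
If $y\in S(x)$, then $(x,y)\in\ext p$, where $p$ is \n{type} or
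\n{differentFrom}. By (H4) there is an $r$ with \n{onProperty} $p$ and
\n{hasValue} $y$. Then $r\in T$, and $x\eps r$ by (H2). Conversely, given $r$,
(H2) yields $|r|=p:y$ for one of these two properties $p$. Since $x\eps r$, we
have $y\in S(x)$.
\end{proof}

As $T$ is named, we can fix a class $t$ with $|t|=U\setminus T$. The inclusion
$S(x)\subseteq|m|$ can now be expressed by a description in which $m$ occurs
only once.

\begin{definition}[Probe]
An element $w$ is a \emph{probe for} $m$ if there are $u,l,v$ such that
\begin{enumerate}
\item $w$ has \n{onProperty} \n{type} and \n{allValuesFrom} $u$,
\item $(u,l)\in\ext{\n{unionOf}}$ and $l$ is a sequence of $t,v$, and
\item $v$ has \n{onProperty} \n{hasValue} and \n{allValuesFrom} $m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:probe}
Every class has a probe. If $w$ is a probe for $m$, then $w$ and $m$ are
classes and $|w|=\{x\mid S(x)\subseteq|m|\}$.
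\end{lemma}

\begin{proof}
Given a class $m$, we obtain $v$, then $l$ and $u$, and then $w$ from (H4). For
any probe, (H2) and (H3) show that $m,v,u,w$ are classes and that
\[
|w|=\forall\n{type}.\bigl((U\setminus T)\cup\forall\n{hasValue}.|m|\bigr).
\]
By Lemma~\ref{lem:path}, this is the stated set.
\end{proof}

A probe is a tree of links, and so it can be recognised by restrictions. This
lets us quantify over $m$.

\begin{theorem}\label{thm:paradox}
There is no comprehensive interpretation. Hence OWL~1 Full is inconsistent,
even with the repaired list conditions.
\end{theorem}

\begin{proof}
In a comprehensive interpretation, the following sets are named:
\[
\begin{array}{rcl}
X_1&=&U\setminus(\n{equivalentClass}:\n{Thing}),\\
X_2&=&(\n{onProperty}:\n{hasValue})\cap\exists\n{allValuesFrom}.X_1,\\
X_3&=&(\n{first}:t)\cap\exists\n{rest}.
      \bigl((\n{rest}:\n{nil})\cap\exists\n{first}.X_2\bigr),\\
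X_4&=&(\n{onProperty}:\n{type})\cap
      \exists\n{allValuesFrom}.\exists\n{unionOf}.X_3,\\
R&=&\exists\n{type}.X_4.
\end{array}
\]
By (H1), a class $m$ is in $X_1$ iff $|m|\neq U$. Thus $X_4$ consists exactly
of the probes for classes $m$ with $|m|\neq U$. By Lemma~\ref{lem:probe},
$x\in R$ iff $S(x)\subseteq|m|$ for some such class $m$.

If $x\eps x$, then $S(x)=U$, so $x\notin R$. Otherwise
$S(x)=U\setminus\{x\}$. This is the named set $\n{differentFrom}:x$, so
$x\in R$. Hence $R=\{x\mid\text{not }x\eps x\}$. For a class $c$ with $|c|=R$,
we get that $c\eps c$ iff not $c\eps c$, a contradiction.
\end{proof}

Note that the proof does not assume any link to be functional. Conditions
(H1)--(H3) also hold in OWL~2 Full, so comprehension cannot be restored there
by excluding self restrictions. OWL DL is not affected, because it does not
permit restrictions on the built-in properties that we have used.

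\section{A PARTIAL MODEL}\label{sec:partial}

We now turn to OWL~2 Full. Conditions (D2)--(D5) are definitions of built-in
names, and we would like to satisfy them by completing a partial
interpretation one stratum at a time. Horrocks and Tobies \cite{HT00} use this
technique for terminologies whose cyclic definitions are monotone. Our
definitions are not monotone, and some partial interpretations have no
completion. For example, suppose that $\ext y$ contains every pair except
$(\n{subPropertyOf},y)$. Then, by (D5), this pair belongs to \n{subPropertyOf}
iff it does not.

To prevent this, we place the vocabulary on elements that the ontology cannot
tell apart. We use the following classical result.

\begin{theorem}[Ehrenfeucht and Mostowski \cite{EM56}]\label{thm:em}
Let $\fA$ be an infinite structure for a countable signature, and $J$ an
infinite linear order. There is a structure $\fB$ of cardinality $|J|$,
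elementarily equivalent to $\fA$, whose domain contains $J$ and in which any
two increasing tuples from $J$ of equal length satisfy the same formulae.
\end{theorem}

Fix a plain ontology $\cO$ and an infinite DL model $\fA$ of $\cO$. Let $J$
consist of five disjoint blocks $V<C<P<L<W$, each ordered arbitrarily.
\begin{itemize}
\item $V$ consists of all plain literals and all values of datatypes.
\item $C$ has one element for each datatype, each other built-in class and each
other class node of $G(\cO)$, and two further elements $o,o'$.
\item $P$ has one element for each built-in property (including the facets and
the container membership properties) and each other property node of $G(\cO)$,
and two further elements $u,u^-$.
\item $L$ consists of \n{nil}, the list cells of $G(\cO)$, and six further
elements $s,s',t,t',r,r'$.
\item $W=\{w_0,w_1,w_2,w_3\}\cup Z$, where $|Z|=\kappa$ and $\kappa$ is the
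cardinality of $V\cup C\cup P\cup L$.
\end{itemize}
Take $\fB$ as in Theorem~\ref{thm:em}, and let $U$ be its domain. Individuals
of $\cO$ denote what they denote in $\fB$; by indiscernibility, these elements
lie outside $J$. Built-in names, class nodes, property nodes and list cells
denote the elements just provided. Plain and well-typed literals denote their
values, and all remaining names denote \n{nil}.

Let $Z_0=U\setminus Z$, and partition $Z$ into sets $Z_1,Z_2,\dots$ of
cardinality $\kappa$. Choose a bijection $z:U\times U\to Z$ that maps each
$Z_n\times U$ onto $Z_{n+1}$. The element $z(a,b)$ will represent all negative
assertions about the pair $(a,b)$.

\begin{definition}[Uniform Relation]
A binary relation on $U$ is \emph{uniform} if it is definable in $\fB$ without
parameters.
\end{definition}

Uniform relations are closed under inversion and composition. Whether a pair
$(x,y)\in J\times J$ belongs to a uniform relation depends only on its
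\emph{order type}, that is, on whether $x<y$, $x=y$ or $x>y$.

\begin{definition}[Static Extensions]\label{def:static}
The names defined in (D2)--(D5), together with \n{type} and
\n{assertionProperty}, are \emph{dependent}. All other classes and properties
are \emph{static}, and receive the following extensions.
\begin{enumerate}
\item Class and property nodes of $G(\cO)$ have the extensions that their
expressions have in $\fB$. Names whose extension is fixed by (B) or (D1) have
that extension. Moreover, $|o|=|o'|=\{0\}$, $\ext u=\{(0,1)\}$ and
$\ext{u^-}=\{(1,0)\}$.

\item $|\n{NamedIndividual}|=|\n{Ontology}|=U$ and $|\n{List}|=L$. The classes
of data, annotation, ontology and container membership properties contain just
the built-in properties of the respective kind, with the facets counted as data
properties.

\item \n{Restriction} contains the restriction nodes of $G(\cO)$. The
properties \n{first} and \n{rest}, and those that describe property
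restrictions, contain the pairs stated in $G(\cO)$. In addition, we make $s,s'$
sequences of the single member \n{Nothing}, $t,t'$ of the single member $0$,
and $r,r'$ of the single member \n{bottomObjectProperty}.

\item \n{AllDifferent}, \n{AllDisjointClasses} and \n{AllDisjointProperties}
have the extensions $\{w_1\}$, $\{w_2\}$ and $\{w_3\}$. The property
\n{members} links $w_1$ to every sequence of pairwise different elements, $w_2$
to every sequence of pairwise disjoint classes, and $w_3$ to every sequence of
pairwise disjoint properties. The property \n{distinctMembers} has the same
links from $w_1$, and no others.

\item $|\n{NegativePropertyAssertion}|=Z\cup\{w_0\}$, and
\[
\begin{array}{rcl}
\ext{\n{sourceIndividual}}&=&\{(z(a,b),a)\mid a,b\in U\}\cup(\{w_0\}\times U),\\
\ext{\n{targetIndividual}}&=&\{(z(a,b),b)\mid a,b\in U\},\\
\ext{\n{targetValue}}&=&\{w_0\}\times V.
\end{array}
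\]

\item \n{Datatype} and \n{DataRange} contain all other static classes whose
extension is a subset of $V$.

\item All remaining static extensions are empty.
\end{enumerate}
\end{definition}

Each element of $L$ is a sequence of exactly one tuple. Any class in such a
tuple is static, and any property in it is static and has a uniform extension.
In particular, item~4 refers only to extensions given in item~1.

Let $D_0$ be the set of data properties other than \n{topDataProperty}. These
all have empty extensions. We will satisfy (E2) by ensuring that
\begin{equation}\tag{A}
\ext{\n{assertionProperty}}=\{(z(a,b),p)\mid p\in P,\ (a,b)\notin\ext p\}
\cup(\{w_0\}\times D_0).
\end{equation}

We write $\top$, $\bot$ and $\bot'$ for \n{topObjectProperty},
\n{bottomObjectProperty} and \n{bottomDataProperty}. We write $N$ for
\n{Nothing}, and $N'$ for the empty class \n{Statement}.

\section{RESOLVING THE CYCLES}\label{sec:cycles}

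The characteristics of the dependent properties can be predicted before their
extensions are known. None of them will be reflexive, functional or inverse
functional. Table~\ref{tab:char} shows which will be irreflexive (I),
asymmetric (A), symmetric (S) and transitive (T), and gives a pair that each
will contain.

\begin{table}[htb]
\centering
\begin{tabular}{lll}
\hline
Property & Characteristics & Pair\\
\hline
\n{type} & none & $(0,\n{Thing})$\\
\n{subClassOf} & T & $(N,N)$\\
\n{equivalentClass} & S, T & $(N,N)$\\
\n{disjointWith} & S & $(N,N)$\\
\n{complementOf} & I, S & $(N,\n{Thing})$\\
\n{subPropertyOf} & T & $(\bot,\bot)$\\
\n{equivalentProperty} & S, T & $(\bot,\bot)$\\
\n{propertyDisjointWith}, \n{inverseOf} & S & $(\bot,\bot)$\\
\hline
\n{intersectionOf}, \n{unionOf}, \n{disjointUnionOf} & I, A, T & $(N,s)$\\
\n{oneOf} & I, A, T & $(o,t)$\\
\n{hasKey} & I, A, T & $(N,r)$\\
\n{domain}, \n{range} & I, A, T & $(\bot,N)$\\
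\n{propertyChainAxiom} & I, A, T & $(\bot,r)$\\
\n{assertionProperty} & I, A, T & $(z(0,0),\bot)$\\
\hline
\end{tabular}
\caption{Predicted characteristics of the dependent properties}
\label{tab:char}
\end{table}

We let each class of (D2) contain the static properties that have its
characteristic and the dependent properties that are predicted to have it. All
classes now have extensions. These determine \n{type}. They also determine the
properties of (D3) and (D4), the latter as subsets of $C\times L$, because all
properties that occur in lists are static.

Eight properties remain. They form the \emph{core} $K$, and all other
properties are called \emph{settled}. We abbreviate the core properties, and
give each $k\in K$ a \emph{frame} $F_k$, as follows.
\begin{center}
\begin{tabular}{lll}
\n{sp}, \n{ep} & \n{subPropertyOf}, \n{equivalentProperty} & $P\times P$\\
\n{pd}, \n{inv} & \n{propertyDisjointWith}, \n{inverseOf} & $P\times P$\\
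\n{dom}, \n{rng} & \n{domain}, \n{range} & $P\times C$\\
\n{ch} & \n{propertyChainAxiom} & $P\times L$\\
\n{ap} & \n{assertionProperty} & $W\times P$
\end{tabular}
\end{center}

\begin{definition}[Assignment, Revision]
An \emph{assignment} $e$ maps each $k\in K$ to a relation $e(k)\subseteq F_k$,
with $e(\n{ep})$ symmetric. Its \emph{revision} $\Phi(e)$ is obtained by
evaluating (D5) and (A) with $e$ supplying the extensions of the core
properties. There is one exception: in the case $p=\n{ap}$ of (A), we use the
relation $\Phi(e)(\n{ap})$ that is being defined.
\end{definition}

The exception is a well-founded recursion. Whether $(z(a,b),\n{ap})$ belongs to
the relation depends on whether $(a,b)$ does, and if $a\in Z_n$ then
$z(a,b)\in Z_{n+1}$. Clearly $\Phi(e)$ is again an assignment, and a fixed
point of $\Phi$ satisfies (D5) and (A).

We first confirm our predictions.

\begin{lemma}\label{lem:char}
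Each settled dependent property, and each relation $\Phi(e)(k)$, has exactly
the predicted characteristics.
\end{lemma}

\begin{proof}
None of the relations contains $(0,0)$, so none is reflexive. Put $0'=1$,
$\n{Thing}'=\n{Resource}$ and $z(0,0)'=z(0,1)$. Each relation contains the pair
$(x,y)$ shown in Table~\ref{tab:char}, and also $(x,y')$ and $(x',y)$. Hence
none is functional or inverse functional.

In the lower part of the table, each relation is non-empty and leads from one
block of $J$ to a different block. It is therefore irreflexive, asymmetric and
(vacuously) transitive, and it is not symmetric.

In the upper part, the listed characteristics are laws of inclusion, equality,
disjointness, complementation and inversion, whatever the extensions are. It
remains to refute the others.
\begin{itemize}
\item \n{complementOf} is symmetric and non-empty, so it is not asymmetric.
Every other relation contains $(N,N)$, $(\bot,\bot)$ or
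$(\n{Thing},\n{Thing})$, so it is neither irreflexive nor asymmetric.
\item Symmetry fails at $(0,\n{Thing})$ for \n{type}, at $(N,\n{Thing})$ for
\n{subClassOf}, and at $(\bot,\top)$ for \n{sp}.
\item Transitivity fails along $0,\n{Thing},\n{Class}$ for \n{type}, along
$\n{Thing},N,\n{Thing}$ for \n{disjointWith} and \n{complementOf}, along
$\top,\bot,\top$ for \n{pd}, and along $u,u^-,u$ for \n{inv}. \qedhere
\end{itemize}
\end{proof}

Call a pair in $F_k$ \emph{critical} if one of its components is in $K$. For a
pair that is not critical, membership in $\Phi(e)(k)$ does not depend on $e$.
Every $\Phi(e)(k)$ contains a critical pair: we can take $(\n{ep},\n{ep})$ for
\n{sp}, \n{ep} and \n{inv}; $(\bot,\n{ep})$ for \n{pd}; $(\n{ep},\n{Thing})$
for \n{dom} and \n{rng}; $(\n{ep},r)$ for \n{ch}; and $(z(0,0),\n{ep})$ for
\n{ap}.

The next two lemmas show that the critical pairs, although they depend on $e$,
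never decide a comparison between relations.

\begin{lemma}\label{lem:settled}
Let $k\in K$ and $R=\Phi(e)(k)$. Let $Y$ be a uniform relation, the extension
of a settled property, or the inverse of such an extension. Then the truth
values of $R\subseteq Y$, $Y\subseteq R$ and $R\cap Y=\emptyset$ do not depend
on $e$.
\end{lemma}

\begin{proof}
We distinguish three cases.

\emph{$Y$ is uniform.} Every order type that occurs in $F_k$ also occurs in
$R$. For the frame $P\times P$, this is shown by $(\bot,\bot)$, $(\bot,\bot')$
and $(\bot',\bot)$; each other frame has only one order type, and $R$ is
non-empty. Hence $R\subseteq Y$ iff $F_k\subseteq Y$, and $R\cap Y=\emptyset$
iff $F_k\cap Y=\emptyset$. If $Y$ meets $F_k$, then it also contains a pair of
data values of the same order type, and this pair is not in $R$. Hence
$Y\subseteq R$ iff $Y=\emptyset$.

\emph{$Y$ contains no critical pair of $F_k$.} Then $R\not\subseteq Y$, because
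$R$ contains a critical pair. The other two statements depend only on the
non-critical pairs of $R$.

\emph{Neither case applies.} The properties of (D3) and (D4) only relate
classes and lists. From Definition~\ref{def:static} we then see that only four
non-uniform settled properties can involve an element of $K$. They are
\n{type}, \n{topDataProperty}, \n{sourceIndividual} and \n{targetIndividual},
and their pairs that do so lie in $K\times C$, $K\times V$, $W\times K$ and
$W\times K$ respectively. The set $K\times V$ meets no frame, and neither does
the inverse of any of these sets. This leaves two possibilities.
\begin{itemize}
\item $Y$ is the extension of \n{type}, and $k$ is \n{dom} or \n{rng}. Then
$(\bot,\n{Thing})\in R\cap Y$, $(\bot,N)\in R\setminus Y$ and
$(0,\n{Thing})\in Y\setminus R$.
\item $Y$ is the extension of \n{sourceIndividual} or \n{targetIndividual}, and
$k=\n{ap}$. Then $(z(\bot,\bot),\bot)\in R\cap Y$,
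$(z(0,0),\bot)\in R\setminus Y$ and $(z(0,0),0)\in Y\setminus R$.
\end{itemize}
In both, all three statements are false for every $e$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $k,k'\in K$, $R=\Phi(e)(k)$ and $R'=\Phi(e)(k')$. Then the truth values of
$R\subseteq R'$, $R\cap R'=\emptyset$ and $R^{-1}=R'$ do not depend on $e$.
\end{lemma}

\begin{proof}
Both relations are non-empty. If their frames differ, then they are disjoint
and neither includes the other. If their frames agree, then they share the pair
shown in Table~\ref{tab:char}.

For equal frames and $k\neq k'$, the only inclusion is that of \n{ep} in
\n{sp}, which always holds. The following pairs refute the others.
\begin{center}
\begin{tabular}{lll}
Pair & lies in & but not in\\
\hline
$(u,o)$ & \n{dom} & \n{rng}\\
$(u^-,o)$ & \n{rng} & \n{dom}\\
$(\bot,\top)$ & \n{sp} & \n{ep}, \n{inv}\\
$(\top,\top)$ & \n{sp}, \n{ep}, \n{inv} & \n{pd}\\
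$(u,u)$ & \n{ep} & \n{inv}\\
$(\top,\bot)$ & \n{pd} & \n{sp}, \n{ep}, \n{inv}\\
$(u,u^-)$ & \n{inv} & \n{sp}, \n{ep}
\end{tabular}
\end{center}
Finally, $R^{-1}=R'$ is only possible if both frames are $P\times P$. The four
relations with this frame are pairwise different, and all except \n{sp} are
symmetric. Hence $R^{-1}=R'$ iff $k=k'\in\{\n{ep},\n{pd},\n{inv}\}$.
\end{proof}

\begin{lemma}\label{lem:proj}
For $k\in K\setminus\{\n{inv}\}$, the two projections of $\Phi(e)(k)$ do not
depend on $e$.
\end{lemma}

\begin{proof}
For \n{sp} and \n{ep} both projections are $P$, because of the pairs $(p,p)$.
The same holds for \n{pd}, because of $(p,\bot)$ and $(\bot,p)$. For \n{dom}
and \n{rng} they are $P$ and $C$, because of $(p,\n{Thing})$ and $(\bot,c)$.
For \n{ch} they are $P$ and the set of all sequences $l$ of properties, because
of $(p,r)$ and $(\top,l)$. For \n{ap} the first projection is $Z\cup\{w_0\}$.
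The second contains all properties except the settled ones with extension
$U\times U$, because no frame contains $(0,0)$.
\end{proof}

It follows that revision stabilises after a few rounds.

\begin{lemma}\label{lem:fix}
$\Phi$ has a fixed point.
\end{lemma}

\begin{proof}
Let $e_0$ assign the empty relation to each core property, and let
$e_{n+1}=\Phi(e_n)$.

For $k\in\{\n{sp},\n{ep},\n{pd},\n{inv},\n{ch}\}$, membership of a critical
pair in $e_{n+1}(k)$ is decided by comparing a relation of $e_n$ with another
relation. The latter is a relation of $e_n$, a settled extension, or the
inverse of one of these; or, for \n{ch}, it is a composition of uniform
relations, and thus uniform. If $n\geq1$, then $e_n$ is a revision, and
Lemmas~\ref{lem:settled} and~\ref{lem:core} apply. So, for these five
properties, $e_n(k)$ is the same for all $n\geq2$.

Together with Lemma~\ref{lem:proj}, this shows that the projections of all
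eight relations are the same for all $n\geq2$. Hence $e_n(\n{dom})$ and
$e_n(\n{rng})$ are the same for all $n\geq3$. Finally, $e_{n+1}(\n{ap})$
depends only on the other seven relations of $e_n$, so it is the same for all
$n\geq3$. Thus $\Phi(e_4)=e_4$.
\end{proof}

\begin{theorem}\label{thm:model}
Let $\cO$ be a plain ontology and $\fA$ an infinite DL model of $\cO$. There is
an OWL~2 Full interpretation that satisfies $G(\cO)$ and whose reduct is
elementarily equivalent to $\fA$. In particular, OWL~2 Full is consistent.
\end{theorem}

\begin{proof}
Give the core properties the extensions of a fixed point of $\Phi$. The reduct
of the resulting interpretation is $\fB$. We check the conditions of
Definition~\ref{def:owl2}.

Conditions (D1), (D3) and (D4) hold by construction. Conditions (D5) and (A)
hold at a fixed point. By Lemma~\ref{lem:char}, the predictions used to define
the seven classes were correct, so (D2) holds.

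The memberships and extensions prescribed by (B) were put in place in
Definition~\ref{def:static}. Each non-empty built-in extension was defined as a
subset of the set, or product of sets, to which (B) confines it. The inclusions
concerning containers, reification and annotations hold because the extensions
concerned are empty. The RDFS conditions on \n{subClassOf}, \n{subPropertyOf},
\n{domain} and \n{range}, and the axiomatic triples that use these properties,
then follow from (D3) and (D5).

For (I1), the only restrictions are the restriction nodes of $G(\cO)$. Each has
one description, and has the extension that this description has in $\fB$.
There are no datatype restrictions or datatype complements. For (I2), a class
of the form considered there has its extension in $V$. Each class of (D2)
contains $\top$ or $\bot$, so the class in question is static. It is not
\n{Datatype} or \n{DataRange}, as these contain $N$. It is therefore a datatype
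by item~6.

Condition (E1) follows from item~4. For (E2), the only element with source $a$
and target individual $b$ is $z(a,b)$. By (A), it has \n{assertionProperty} $p$
iff $(a,b)\notin\ext p$. The only element with a target value is $w_0$. It is
linked to every source, every data value and every property in $D_0$, and the
properties in $D_0$ are empty. The remaining data property,
\n{topDataProperty}, needs no negative assertions.

It remains to satisfy $G(\cO)$. The header, the declarations, and the triples
for lists and restrictions are true by Definition~\ref{def:static}. The triples
for other class and property expressions are true by (D3)--(D5). Since $\fB$ is
a DL model of $\cO$, an axiom that is written without a node of its own gives
triples that are true by (D1)--(D5), or directly by the extensions of its
classes and properties. We map the node of an $n$-ary difference or
disjointness axiom to $w_1$, $w_2$ or $w_3$, as appropriate, and the node of a
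negative assertion about $(a,b)$ to $z(a,b)$. The triples at these nodes are
then true by items~4 and~5 and by (A).

For the last claim, let $\cO$ be empty.
\end{proof}

\section{APPLICATION TO OWL 2 DL}

The two semantics do not agree on all plain ontologies. The axiom
$\n{Thing}\sqsubseteq\{a\}$ has a DL model, but it has no OWL~2 Full model,
since every OWL~2 Full domain contains the integers. We can now show that, for
satisfiability and for entailments between names, the size of the domain is the
only source of disagreement.

\begin{corollary}
Let $\cO$ be a plain ontology.
\begin{enumerate}
\item $G(\cO)$ is satisfiable in OWL~2 Full iff $\cO$ has an infinite DL model.
\item Let $\alpha$ be a subclass axiom, subproperty axiom, class assertion or
property assertion between names declared in $\cO$. Then $G(\cO)$ entails the
triple for $\alpha$ in OWL~2 Full iff $\alpha$ holds in every infinite DL model
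of $\cO$.
\item Both problems are decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider an OWL~2 Full interpretation that satisfies $G(\cO)$. As in
\cite[Section~7]{Sch12}, induction on expressions, using (D3)--(D5) and (I1),
shows that each node has the extension that its expression has in the reduct.
By (D1)--(D5), (E1) and (E2), the reduct then satisfies every axiom of $\cO$.
It is infinite, and it satisfies $\alpha$ iff the triple for $\alpha$ is true.
Conversely, by Theorem~\ref{thm:model}, every infinite DL model is elementarily
equivalent to such a reduct. This proves the first two claims.

For the third, take a fresh property $f$ and a fresh individual $a$. Add axioms
saying that $f$ is total and inverse functional, and that $a$ has no
$f$-predecessor. A DL model of $\cO$ can be expanded to satisfy these axioms
iff it is infinite. Both problems therefore reduce to reasoning in
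$\mathcal{SROIQ}$, which is decidable \cite{HKS06}.
\end{proof}

A DL reasoner can thus be used to establish consistency and non-entailment in
OWL~2 Full for plain ontologies, although reasoning with arbitrary graphs is
undecidable \cite{Mot07}.

\section{FURTHER EXTENSIONS}

We have shown that the comprehension principles of OWL~1 Full are
contradictory, and that the semantics adopted for OWL~2 Full is consistent. The
model that we have constructed satisfies all of the normative conditions,
including those for datatypes and keys.

The comparison with the Direct Semantics, however, is limited to plain
ontologies. Theorem~\ref{thm:em} replaces a model by an elementary equivalent,
and this need not preserve a fixed domain of data values. Ontologies with data
properties therefore require a further argument. Keys and punning raise a
different problem, because the two semantics give them different meanings.

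It is also not known how much comprehension can safely be added to OWL~2 Full.
Our paradox applies restrictions to \n{type} and to the properties that make up
class descriptions. A natural next step would be to determine exactly which
sets of built-in properties can be admitted in the comprehension principles
without losing consistency.

\begin{thebibliography}{MPC12}

\bibitem[CT08]{CT08}
J.~J. Carroll and D.~Turner.
The consistency of OWL Full (with proofs).
Technical report, HP Laboratories, 2008.

\bibitem[EM56]{EM56}
A.~Ehrenfeucht and A.~Mostowski.
Models of axiomatic theories admitting automorphisms.
\emph{Fundamenta Mathematicae}, 43:50--68, 1956.

\bibitem[Hay04]{Hay04}
P.~Hayes, editor.
\emph{RDF Semantics}. W3C Recommendation, 2004.

\bibitem[HKS06]{HKS06}
I.~Horrocks, O.~Kutz, and U.~Sattler.
The even more irresistible $\mathcal{SROIQ}$.
In \emph{Proc.\ of KR 2006}, pages 57--67, 2006.

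\bibitem[HPH03]{HPH03}
I.~Horrocks, P.~F. Patel-Schneider, and F.~van Harmelen.
From $\mathcal{SHIQ}$ and RDF to OWL: The making of a web ontology language.
\emph{J.\ of Web Semantics}, 1(1):7--26, 2003.

\bibitem[HT00]{HT00}
I.~Horrocks and S.~Tobies.
Reasoning with axioms: Theory and practice.
In \emph{Proc.\ of KR 2000}, 2000.

\bibitem[Mot07]{Mot07}
B.~Motik.
On the properties of metamodeling in OWL.
\emph{J.\ of Logic and Computation}, 17(4):617--637, 2007.

\bibitem[MPC12]{MPC12}
B.~Motik, P.~F. Patel-Schneider, and B.~Cuenca Grau, editors.
\emph{OWL 2 Web Ontology Language: Direct Semantics (Second Edition)}.
W3C Recommendation, 2012.

\bibitem[PF02]{PF02}
P.~F. Patel-Schneider and D.~Fensel.
Layering the Semantic Web: Problems and directions.
In \emph{Proc.\ of ISWC 2002}, pages 16--29, 2002.

\bibitem[PHH04]{PHH04}
P.~F. Patel-Schneider, P.~Hayes, and I.~Horrocks, editors.
\emph{OWL Web Ontology Language: Semantics and Abstract Syntax}.
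W3C Recommendation, 2004.

\bibitem[PM12]{PM12}
P.~F. Patel-Schneider and B.~Motik, editors.
\emph{OWL 2 Web Ontology Language: Mapping to RDF Graphs (Second Edition)}.
W3C Recommendation, 2012.

\bibitem[Sch12]{Sch12}
M.~Schneider, editor.
\emph{OWL 2 Web Ontology Language: RDF-Based Semantics (Second Edition)}.
W3C Recommendation, 2012.

\bibitem[SS11]{SS11}
M.~Schneider and G.~Sutcliffe.
Reasoning in the OWL 2 Full ontology language using first-order automated
theorem proving.
In \emph{Proc.\ of CADE 2011}, LNAI 6803, pages 446--460, 2011.
Extended version: arXiv:1108.0155.

\bibitem[WG]{WG}
W3C OWL Working Group.
Issues 119 and 120, and the working group wiki page
\emph{BrokenOwl1FullFeaturesWithArgumentLists}.

\end{thebibliography}
\end{document}
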